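\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{theorem}[definition]{Theorem}
\newenvironment{proof}{{\it Proof.}}{\hfill $\square$ \vskip 4mm}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\BrTr}{{\rm BrTr}}
\newcommand{\id}{{\rm id}}
\newcommand{\can}{{\rm can}}
\newcommand{\ot}{\otimes}
\newcommand{\og}{\overline{\gamma}}
\newcommand{\one}{^{\langle 1\rangle}}
\newcommand{\two}{^{\langle 2\rangle}}

\begin{document}
\title{Self-dual normal bases for Hopf-Galois objects\\ of odd dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the self-dual normal basis theorem of Bayer-Fluckiger and Lenstra
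\cite{BL} to noncommutative Hopf-Galois theory. Over an arbitrary field, every
Galois object of a semisimple and cosemisimple Hopf algebra of odd dimension has
a cleaving map whose convolution inverse is its composite with the antipode.
For any Hopf algebra of odd dimension $n$, over a field in which $2n\neq 0$ and
which contains the eigenvalues of $S^2$, such a map exists as soon as it exists
over the algebraic closure. A noncommutative Galois object need not have a
splitting field, and we use a square root of the Miyashita-Ulbrich action instead.
\end{abstract}

\section{Introduction}\label{se:1}
Let $H$ be a finite dimensional Hopf algebra over a field $k$, and $A$ an
$H$-Galois object. By a theorem of Kreimer and Cook \cite{KC}, $A$ has a normal
basis, that is, there is a colinear bijection $\gamma:\ H\to A$. Doi and Takeuchi
\cite{DT1} showed that $\gamma$ has a convolution inverse $\og$. Caenepeel,
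Vercruysse and Wang \cite{CVW} extended this to entwining structures, and explained
it in terms of a Morita context: $\og$ is an element of the connecting bimodule.
For a Hopf algebra there is a second element of this bimodule attached to $\gamma$,
namely $\gamma\circ S$. We ask whether $\gamma$ can be chosen so that the two agree:
$$\og=\gamma\circ S.$$
This is a classical problem in disguise. If $A/k$ is a Galois field extension with
group $G$, and $H=(kG)^*$, then the equation says that the normal basis is
orthonormal for the trace form. Such a {\sl self-dual normal basis} does not exist
for a quadratic extension in characteristic different from $2$. Bayer-Fluckiger
and Lenstra \cite{BL} proved that it always exists if $G$ has odd order; see
\cite{Ba} for characteristic $2$, and \cite{BS} for groups of even order.
We prove the following.
\begin{itemize}
\item If $H$ is semisimple and cosemisimple of odd dimension, then every
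$H$-Galois object has a self-dual normal basis. There is no condition on $k$
(Theorem~\ref{th:5.3}).
\item Let $H$ be any Hopf algebra of odd dimension $n$. Assume that $2n\neq 0$ in
$k$ and that the eigenvalues of $S^2$ lie in $k$. Then an $H$-Galois object has a
self-dual normal basis if and only if it has one over the algebraic closure
(Theorem~\ref{th:6.3}). This applies to the Taft algebras and the small quantum
groups at roots of unity of odd order.
\end{itemize}
In the first case it follows that all Galois objects have the same trace form,
and that the coalgebra $H$, together with its antipode, is determined over $k$
by the monoidal category of comodules.

The proof in \cite{BL} uses that $A$ becomes trivial over an extension of odd degree.
This is not available for us. A Galois object can be a central simple algebra,
and then it stays nontrivial over every field extension. One can try to use the
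canonical isomorphism $A\ot A\cong A\ot H$ in place of a splitting field, but for
noncommutative $A$ this map is not multiplicative, and need not be an isometry. In
Section~\ref{se:3} we compute its defect. It turns out to be the Miyashita-Ulbrich
action, viewed as an element $\Theta$ of $\End(A)\ot H^*$. In Section~\ref{se:4} we show
that the eigenvalues of $\Theta$ have odd order, so that $\Theta$ has a square root
which is a polynomial in $\Theta$. This root turns the canonical map into an isometry.
We conclude in Section~\ref{se:5} by cancelling a quadratic form of odd dimension.
If $S^2\neq\id$, the forms are no longer symmetric, and $A$ has to be twisted
by a second square root. This is done in Section~\ref{se:6}.

Several ingredients come from earlier work. Cancellation of forms of odd dimension
rests on results of Scharlau \cite{Sc1} and Lewis \cite{Le}, and was applied to
trace forms in \cite{BS}. Twists of quadratic forms by torsors under finite group
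schemes are studied in Hopf algebraic terms in \cite{CCMT}. The element $w_\gamma$ of
Section~\ref{se:3} is familiar from the theory of twists, see \cite{AEGN}, and the
automorphism $\theta$ of Section~\ref{se:6} is a version of the one in \cite{Gr} and
\cite{Sb2}. The trace computation in Lemma~\ref{le:5.1} follows Linchenko \cite{Li}.
Section~\ref{se:4} combines the trace formula of Guo, Li and Lu \cite{GLL} with a
congruence argument in the spirit of Kashina, Sommerh\"auser and Zhu \cite{KSZ}.

Our results fall short of a solution for all Hopf algebras. We give no criterion
in even dimension, and we treat a characteristic dividing the dimension only when
$A$ is commutative. If $S^2\neq \id$, we do not decide when a self-dual normal basis
exists over an algebraically closed field.

\section{Preliminaries}\label{se:2}
Throughout, $H$ is a Hopf algebra of finite dimension $n$ over a field $k$. We write
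$\Delta(h)=h_{(1)}\ot h_{(2)}$, and $\rho(a)=a_{[0]}\ot a_{[1]}$ for a right coaction.
Convolution is denoted by $*$. We put $K=H^*$, and consider the anti-automorphism
$$\sigma:\ K\to K,\qquad \sigma(u)=u\circ S.$$
We have $S^{4n}=\id$, by \cite{Ra} and \cite{NZ}. Moreover $H$ is semisimple and
cosemisimple if and only if $S^2=\id$ and $n\neq 0$ in $k$, see \cite{LR} and \cite{EG1}.
In characteristic zero, this holds for every semisimple $H$.

\subsubsection*{Galois objects and normal bases}
A {\sl Galois object} is a right $H$-comodule algebra $A$ with $A^{{\rm co}H}=k$, for which
$$\can:\ A\ot A\to A\ot H,\qquad \can(a\ot b)=ab_{[0]}\ot b_{[1]}$$
is bijective. A {\sl normal basis} of $A$ is a colinear bijection $\gamma:\ H\to A$.
Normal bases exist (\cite{KC}, \cite{KT}), and each of them has a convolution inverse
$\og$ (\cite{DT1}, \cite[Theorem 4.5]{CVW}). We have
$\rho(\og(h))=\og(h_{(2)})\ot S(h_{(1)})$, and the other normal bases are the maps
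$u*\gamma$, with $u$ a unit of $K$. By the same references, every relative Hopf module
is generated by its coinvariants.

The colinear algebra automorphisms of $A$ form a group whose order divides $n$. Indeed,
it is the group of characters of the $n$-dimensional Hopf algebra $L(A,H)$ of
\cite{Sb1}, so we can apply the Nichols-Zoeller Theorem \cite{NZ}.

\begin{lemma}\label{le:2.1}
Up to a scalar, there is a unique nonzero colinear map $t:\ A\to k$. The form
$(x,y)\mapsto t(xy)$ is nondegenerate. The algebra automorphism $\nu$ defined by
$t(ax)=t(x\nu(a))$ satisfies $\rho\circ\nu=(\nu\ot S^{-2})\circ\rho$.
\end{lemma}

\begin{proof}
The first statement is the uniqueness of integrals, since $A\cong H$ as a comodule.
Colinearity gives
\begin{equation}\label{eq:2.1}
t(x_{[0]}y)S^{-1}(x_{[1]})=t(x_{[0]}y_{[0]})S^{-1}(x_{[2]})x_{[1]}y_{[1]}
=t(xy_{[0]})y_{[1]}.
\end{equation}
Hence the right ideal $\{x~|~t(xA)=0\}$ is a subcomodule. It does not contain $1$, so it
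has no nonzero coinvariants, and is zero. Applying (\ref{eq:2.1}) twice, we find
\begin{align*}
t(x\nu(a)_{[0]})\nu(a)_{[1]}&=t(x_{[0]}\nu(a))S^{-1}(x_{[1]})=t(ax_{[0]})S^{-1}(x_{[1]})\\
&=t(a_{[0]}x)S^{-2}(a_{[1]})=t(x\nu(a_{[0]}))S^{-2}(a_{[1]}),
\end{align*}
and the last statement follows from nondegeneracy.
\end{proof}

\subsubsection*{The Miyashita-Ulbrich action}
For any normal basis $\gamma$, we have
$$h\one\ot h\two:=\can^{-1}(1\ot h)=\og(h_{(1)})\ot\gamma(h_{(2)}).$$
The following identities are verified by applying $\can$:
\begin{eqnarray}
(hl)\one\ot (hl)\two&=&l\one h\one\ot h\two l\two,\label{eq:2.2}\\
S^{-1}(a_{[1]})\one\ot S^{-1}(a_{[1]})\two a_{[0]}&=&a\ot 1.\label{eq:2.3}
\end{eqnarray}
Let $M$ be an $A$-bimodule. We write $\ell_a$ and $r_a$ for the left and right action of
$a\in A$, and define
$$\Theta:\ H\to \End(M),\qquad \Theta(h)(m)=h\one\, m\, h\two.$$
By (\ref{eq:2.2}), $\Theta$ is an algebra map $H^{\rm op}\to\End(M)$. It is called the
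Miyashita-Ulbrich action, see \cite{DT2}. Its convolution inverse is $\Theta\circ S^{-1}$.

\subsubsection*{Hermitian forms}
Let $B$ be a finite dimensional algebra with a $k$-linear involution $x\mapsto x^\star$.
A unit $f=f^\star$ defines a nonsingular hermitian form $b_f(x,y)=x^\star fy$ on the right
module $B$. We call $f$ a {\sl norm} if $f=x^\star x$ for a unit $x$; this means that
$b_f\cong b_1$. We need two known results.
\begin{itemize}
\item[(W1)] If ${\rm char}\,k\neq 2$, then Witt's cancellation theorem holds for nonsingular
hermitian forms on finitely generated projective $B$-modules (\cite{QSS},
\cite[Ch.~7]{Sc2}). It also holds in characteristic $2$ if $B$ is simple and the
involution is of the second kind, that is, nontrivial on the center. In both cases
$b\perp(-b)$ is hyperbolic, for every nonsingular $b$ (\cite[Ch.~7]{Sc2}).
\item[(W2)] If ${\rm char}\,k\neq 2$ and $B$ is simple, then the Witt group of $B$ has
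no nonzero element of odd order (\cite{Sc1}).
\end{itemize}

\begin{lemma}\label{le:2.2}
Let $x$ be an element of a $k$-algebra, and $N$ an odd positive integer. Assume that $x^N=1$,
or that $x^N$ is unipotent and ${\rm char}\,k\neq 2$. Then $x=y^2$ for a unit $y\in k[x]$.
\end{lemma}

\begin{proof}
Take $y=x^{(N+1)/2}(x^N)^{-1/2}$. The last factor is $1$ in the first case, and is given
by a terminating binomial series in the second.
\end{proof}

\begin{lemma}\label{le:2.3}
Let $q$ be a nondegenerate symmetric bilinear form on a space $V$ of odd dimension. Give
$\End(V)\ot B$ the tensor product of the adjoint involution and $\star$. Assume that
${\rm char}\,k\neq 2$, or that $B$ is simple and $\star$ is of the second kind.
If $f=f^\star$ is a unit of $B$, and $1\ot f$ is a norm, then $f$ is a norm.
\end{lemma}

\begin{proof}
If ${\rm char}\,k\neq 2$, then a symmetric unipotent element is a norm, by
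Lemma~\ref{le:2.2}, so we may divide by the radical of $B$. On a product of two simple
algebras that are exchanged by $\star$, every symmetric unit is a norm. Hence we can
assume that $B$ is simple.

Let $\varphi$ be the Witt class of $b_f\perp(-b_1)$. The hypothesis says that
$q\ot b_f\cong q\ot b_1$, so $q\varphi=0$. The form $q$ is not alternating, and we can
write $q=\langle a_1,\ldots,a_d\rangle$, with $d$ odd. In the integral group ring of
$k^\times/k^{\times 2}$, we have Lewis' relation
$$\prod_{j=0}^d\,(q-d+2j)=0,$$
since every character of this group sends $q$ to one of the integers $d-2j$. It follows
that the odd integer $\prod_j(2j-d)$ annihilates $\varphi$. Therefore $\varphi=0$: we use
(W2) if ${\rm char}\,k\neq 2$, and the equality $2\varphi=0$ from (W1) otherwise. The forms $b_f$
and $b_1$ are now Witt equivalent and live on the same module, so they are isometric by (W1).
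\end{proof}

\begin{lemma}\label{le:2.4}
Assume that ${\rm char}\,k\neq 2$. Let $1=e_0+e_++e_-$ be a sum of orthogonal idempotents
of $B$, with $e_0^\star=e_0$ and $e_+^\star=e_-$. If $f$ is a norm in $B$ and commutes with
these idempotents, then $e_0f$ is a norm in $e_0Be_0$.
\end{lemma}

\begin{proof}
The decomposition $B=e_0B\oplus(1-e_0)B$ is orthogonal for $b_f$ and for $b_1$. The element
$v=e_+f+e_-$ is a unit of $(1-e_0)B(1-e_0)$, and $v^\star v=(1-e_0)f$. So the two forms are
isometric on $(1-e_0)B$. By (W1), they are isometric on $e_0B$. Finally, an automorphism
of $e_0B$ is left multiplication by a unit of $e_0Be_0$.
\end{proof}

\section{Self-dual normal bases}\label{se:3}
Let $A$ be a Galois object. We call a normal basis $\gamma$ {\sl self-dual} if
$\og=\gamma\circ S$. For an arbitrary normal basis, we put
$$w_\gamma=\gamma*(\gamma\circ S),\qquad w_\gamma(h)=\gamma(h_{(1)})\gamma(S(h_{(2)})).$$

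\begin{lemma}\label{le:3.1}
$w_\gamma$ is a unit of $K$, and $w_{u*\gamma}=u*w_\gamma*\sigma(u)$ for every unit $u$ of
$K$. Consequently $A$ has a self-dual normal basis if and only if
$w_\gamma^{-1}=\sigma(u)*u$ for some unit $u$ of $K$.
\end{lemma}

\begin{proof}
We have
$$\rho(w_\gamma(h))=\gamma(h_{(1)})\gamma(S(h_{(4)}))\ot h_{(2)}S(h_{(3)})=w_\gamma(h)\ot 1,$$
so $w_\gamma\in K$. The bijection $\gamma\circ S=\og*w_\gamma$ factors through the map
$h\mapsto h_{(1)}w_\gamma(h_{(2)})$. Thus $w_\gamma$ acts injectively on the faithful
$K$-module $H$, and it is a unit. The formula for $w_{u*\gamma}$ follows from
$(u*\gamma)\circ S=(\gamma\circ S)*\sigma(u)$. It shows that $u*\gamma$ is self-dual if and
only if $w_\gamma^{-1}=\sigma(u)*u$.
\end{proof}

To explain the terminology, take $0\neq\lambda\in K$ with $h_{(1)}\lambda(h_{(2)})=\lambda(h)1$,
and consider the trace map ${\rm tr}:\ A\to k$, ${\rm tr}(a)=a_{[0]}\lambda(a_{[1]})$.
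If $V$ is a left $H$-comodule, and $\beta:\ V\ot V\to k$ is colinear, then the cotensor
product $A\,\square_HV$ carries the twisted form
$$\beta_A\Bigl(\sum_i a_i\ot v_i,\sum_j a'_j\ot v'_j\Bigr)=\sum_{i,j}a_ia'_j\,\beta(v_i,v'_j).$$

\begin{proposition}\label{pr:3.2}
For a normal basis $\gamma$, the following assertions are equivalent:\\
1) $\gamma$ is self-dual;\\
2) for all $(V,\beta)$ as above, the bijection
$\gamma_V:\ V\to A\,\square_HV$, $\gamma_V(v)=\gamma(v_{[-1]})\ot v_{[0]}$, is an isometry;\\
3) ${\rm tr}(\gamma(h)\gamma(l))=\lambda(hl)$, for all $h,l\in H$.
\end{proposition}

\begin{proof}
The colinearity of $\beta$ implies that
$v'_{[-1]}\beta(v,v'_{[0]})=S(v_{[-1]})\beta(v_{[0]},v')$, and therefore
\begin{equation}\label{eq:3.1}
\beta_A(\gamma_V(v),\gamma_V(v'))=w_\gamma(v_{[-1]})\beta(v_{[0]},v').
\end{equation}
$\underline{1)\Rightarrow 2)}$ is now clear.\\
$\underline{2)\Rightarrow 3)}$. Take $V=H$ and $\beta(h,l)=\lambda(hl)$.\\
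$\underline{3)\Rightarrow 1)}$. For this $\beta$, (\ref{eq:3.1}) gives
$w_\gamma(h_{(1)})\lambda(h_{(2)}l)=\lambda(hl)$. The form $\beta$ is nondegenerate, so
$w_\gamma=\varepsilon$.
\end{proof}

If $H=(kG)^*$, with basis of idempotents $\delta_g$, and $\lambda(\delta_g)=1$, then the
$\gamma(\delta_g)$ are the conjugates of one element of $A$, and 3) says that they are
orthonormal for the trace form.

We now relate $w_\gamma$ to the Miyashita-Ulbrich action. Let $M$ be a finite dimensional
$A$-bimodule, with a nondegenerate bilinear form that is {\sl balanced}:
$$\langle m\cdot a,m'\rangle=\langle m,a\cdot m'\rangle.$$
We do not assume that the form is symmetric. For $T\in\End(M)$, define $T^\dagger$ by
$\langle Tm,m'\rangle=\langle m,T^\dagger m'\rangle$. Then $r_a^\dagger=\ell_a$. On the
convolution algebra
$$E=\Hom(H,\End(M))\cong\End(M)\ot K$$
we have the anti-automorphism $J=\dagger\ot\sigma$, given by $J(X)(h)=X(S(h))^\dagger$. We
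identify $K$ with $1\ot K\subset E$.

\begin{proposition}\label{pr:3.3}
Let $f=w_\gamma^{-1}$, and define $R\in E$ by $R(h)=r_{\gamma(h)}$. Then $R$ is a unit, and
\begin{equation}\label{eq:3.2}
J(R)*f*R=\Theta.
\end{equation}
\end{proposition}

\begin{proof}
Define $L\in E$ by $L(h)=\ell_{\gamma(h)}$. It has inverse $L^{-1}(h)=\ell_{\og(h)}$, and
$\Theta=L^{-1}*R$. As $\Theta$ is a unit, so is $R$. Finally
$J(R)(h)=\ell_{\gamma(S(h))}$ and $\gamma\circ S=\og*w_\gamma$, so $J(R)=L^{-1}*w_\gamma$.
\end{proof}

For $M=A$, the operator on $A\ot H$ defined by $R$ is $\can\circ(\id\ot\gamma)$, so
(\ref{eq:3.2}) measures how far the canonical map is from being an isometry.

\section{A square root of the Miyashita-Ulbrich action}\label{se:4}
Let $\{h_i,h^i\}$ be dual bases of $H$ and $K$. The canonical element
$U=\sum_ih_i\ot h^i$ of $H\ot K$ corresponds to $\id_H$ in the convolution algebra
$\End(H)$. For a finite dimensional left $H$-module $V$, we write $U_V$ for the action of $U$ on
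$V\ot K$.

We will use the following result. Let $k=\overline{\mathbb F}_p$, with $p\nmid n$. Identify
$k^\times$ with the group of complex roots of unity of order prime to $p$, and let $\BrTr(T)$
be the resulting sum of the eigenvalues of an invertible operator $T$. Let $e\in H=K^*$ be
$n^{-1}$ times the character of the regular representation of $K$. Then $e$ is idempotent, and
the cyclic shift $\tau_l$ of $V^{\ot l}$ preserves $eV^{\ot l}$. By \cite[Theorem 2.1]{GLL},
\begin{equation}\label{eq:4.1}
\BrTr(U_V^l)=n\,\BrTr(\tau_l\,|\,eV^{\ot l})
\end{equation}
for every positive integer $l$ prime to $p$.

\begin{proposition}\label{pr:4.1}
If $n$ is odd and $2n\neq 0$ in $k$, then the eigenvalues of $U$ are roots of unity of odd order.
\end{proposition}

\begin{proof}
1) First let $k=\overline{\mathbb F}_p$. For $l$ prime to $p$, put $x_l=n^{-1}\BrTr(U_H^l)$.
By (\ref{eq:4.1}), $x_l$ is an algebraic integer in ${\mathbb Q}(\zeta_l)$. Since $nx_l$ is a
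sum of $n^2$ roots of unity, all conjugates of $x_l$ have absolute value at most $n$. The module
$H^{\ot d}$ is free of rank $n^{d-1}$, so (\ref{eq:4.1}), applied to $V=H^{\ot d}$, gives
\begin{equation}\label{eq:4.2}
\BrTr(\tau_{ld}^{\,d}\,|\,eH^{\ot ld})=n^{d-1}x_l.
\end{equation}
Write the least common multiple of the orders of the eigenvalues of $U$ as $2^am$, with $m$ odd,
and assume that $a\geq 1$. For $b\geq 0$, let $z_b\in{\mathbb Z}$ be the trace of $x_{2^bm}$
from ${\mathbb Q}(\zeta_{2^bm})$ to ${\mathbb Q}$, and let $\phi$ be Euler's function. Then
$$z_b\leq n\phi(2^bm),$$
with equality if and only if $U^{2^bm}$ is unipotent, that is, if and only if $b\geq a$.

Take $s\geq a$. The cyclic group $C$ of order $2^sm$ acts on $eH^{\ot 2^sm}$ by the cyclic
shift. As $p$ does not divide the order of $C$, the Brauer character $\chi$ of this action is an
ordinary character. The elements of $C$ whose order is a multiple of $m$ form a union of cosets of
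the subgroup of order $2^s$, so the sum of $\chi$ over these elements is divisible by $2^s$. We group
them according to their order $2^bm$, and use (\ref{eq:4.2}). After multiplying by $n$, we obtain
$$\sum_{b=0}^s n^{2^{s-b}}z_b\equiv 0\pmod{2^s}.$$
Since $n$ is odd, $n^{2^{s-b}}\equiv 1$ modulo $2^{s-b+1}$. For $b\geq a$, $z_b$ is divisible by
$2^{b-1}$. Hence $n^{2^{s-b}}z_b\equiv z_b$ modulo $2^{s-a}$, for all $b$. We also have
$\sum_{b=0}^s\phi(2^bm)=2^s\phi(m)$, and it follows that
$$\sum_{b=0}^{a-1}\bigl(n\phi(2^bm)-z_b\bigr)\equiv 0\pmod{2^{s-a}}.$$
The left hand side is a positive integer that does not depend on $s$. This is impossible, so $a=0$.

2) Now let $k$ be arbitrary, and let $\xi\in\overline{k}$ be an eigenvalue of $U$. Let
$D\subset\overline{k}$ be the subring generated by $1/2n$, $\xi^{\pm 1}$ and the structure constants
of $H$. Its quotients by maximal ideals are finite fields of characteristic prime to $2n$. By 1), the
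image of $\xi$ in each of them has odd order. Therefore $1+\xi^j$ is a unit of $D$, for all $j$. It is
enough to show that $\xi$ is a root of unity, as its order is then odd.

In characteristic zero, the equation $x+y=1$ has only finitely many solutions in units of a finitely
generated domain \cite{La}. So $\xi$ has only finitely many powers. In characteristic $p$, suppose
that $\xi$ is transcendental over ${\mathbb F}_p$. Then all but finitely many maximal ideals of
${\mathbb F}_p[\xi]$ lie under a prime ideal of $D$. This is a contradiction, since the nonconstant
polynomials $1+\xi^{2^i}$ are pairwise coprime and are units of $D$.
\end{proof}

\begin{corollary}\label{co:4.2}
Let $n$ be odd. Assume that $2n\neq 0$ in $k$, or that $H$ is semisimple and cosemisimple. In the
situation of Proposition~\ref{pr:3.3}, assume that $J(\Theta)=\Theta$. Then $f=J(X)*X$ for some unit
$X$ of $E$.
\end{corollary}

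\begin{proof}
Composition with $\Theta$ is a morphism of convolution algebras $\End(H^{\rm op})\to E$, and sends the
identity map to $\Theta$. If $2n\neq 0$, then Proposition~\ref{pr:4.1}, applied to $H^{\rm op}$, shows
that an odd power of $\Theta$ is unipotent. If $H$ is semisimple and cosemisimple, then so is
$H^{\rm op}$, and the convolution order of its identity map divides $n^3$, by \cite[Theorem 4.3]{EG2}.
In both cases, Lemma~\ref{le:2.2} gives a unit $Y\in k[\Theta]$ with $Y*Y=\Theta$. We have $J(Y)=Y$,
and, by (\ref{eq:3.2}), we can take $X=Y*R^{-1}$.
\end{proof}

\section{Semisimple Hopf algebras}\label{se:5}
Here we assume that $H$ is semisimple and cosemisimple, so that $S^2=\id$ and $n\neq 0$ in $k$. We take
$M=A$, with the trace form
$$\langle x,y\rangle=T(xy),\qquad T(a)=\Tr(\ell_a).$$
This form is symmetric and balanced.

\begin{lemma}\label{le:5.1}
$T$ is colinear, the trace form is nondegenerate, $J$ is an involution, and $J(\Theta)=\Theta$.
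\end{lemma}

\begin{proof}
Choose a basis $\{x_j\}$ of $A$, and write $\rho(x_j)=\sum_ix_i\ot u_{ij}$. The matrix $u=(u_{ij})$ has
inverse $(S(u_{ij}))$. Let $P(a)$ be the matrix of $\ell_a$. As $\rho$ is multiplicative, we have
$P(a_{[0]})a_{[1]}=uP(a)u^{-1}$ in $M_n(H)$. From $S^2=\id$, it follows that
$\sum_iu_{il}S(u_{ji})=\delta_{jl}$, and therefore
$$T(a_{[0]})a_{[1]}=\sum_{i,j,l}P(a)_{lj}\,u_{il}S(u_{ji})=T(a)1.$$
Since $T(1)=n\neq 0$, the trace form is nondegenerate by Lemma~\ref{le:2.1}. Both $\dagger$ and $\sigma$
are involutions, and so is $J$.

The formula $\Theta(h)(x)=\og(h_{(1)})x\gamma(h_{(2)})$ shows that
$\Theta(h)(xy)=\Theta(h_{(1)})(x)\,\Theta(h_{(2)})(y)$. Hence
$$\ell_{\Theta(h)(x)}=\Theta(h_{(1)})\,\ell_x\,\Theta(S^{-1}(h_{(2)})).$$
We take traces, and use $S^{-1}=S$:
$$T(\Theta(h)(x))=\Tr\bigl(\ell_x\,\Theta(h_{(1)}S(h_{(2)}))\bigr)=\varepsilon(h)T(x).$$
Consequently $\Theta(h_{(1)})^\dagger\,\Theta(h_{(2)})=\varepsilon(h)\id$. So $h\mapsto\Theta(h)^\dagger$
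is the convolution inverse $\Theta\circ S^{-1}$ of $\Theta$, and this means that $J(\Theta)=\Theta$.
\end{proof}

The next lemma is needed only in characteristic $2$. Its analog in characteristic zero is proved in \cite{KSZ}.

\begin{lemma}\label{le:5.2}
Assume that ${\rm char}\,k=2$, and let $B$ be a simple factor of $K$ that is stable under $\sigma$.
If $B$ is not the factor $k$ corresponding to the trivial comodule, then $\sigma$ is of the second kind on $B$.
\end{lemma}

\begin{proof}
Our hypotheses on $H$ are stable under field extension. If $\sigma$ fixes the center of $B$, then it
stabilizes every simple factor of $B\ot\overline{k}$. So it suffices to show, for $k$ algebraically closed,
that a nontrivial simple comodule $V$ is not self-dual.

Apply Lemma~\ref{le:5.1} to $A=H$. As $n=1$ in $k$, we see that $\lambda(h)=\Tr(\ell_h)$ is the normalized
integral on $H$. It satisfies $\lambda(hl)=\lambda(lh)$ and $\lambda(h^2)=\lambda(h)^2$. Let $(v_{ij})$ be
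the matrix of coefficients of $V$; then $\lambda(v_{ij})=0$. The projection $\pi$ of $V\ot V$ onto its
coinvariants has entries $\lambda(v_{ij}v_{i'j'})$, so it commutes with the switch map $\tau$. If $V$ is self-dual,
then $\pi$ has rank one, and $\Tr(\tau\pi)\neq 0$. But
$$\Tr(\tau\pi)=\sum_{i,j}\lambda(v_{ij}v_{ji})=\sum_i\lambda(v_{ii})^2=0,$$
because the terms with $i\neq j$ cancel in pairs.
\end{proof}

\begin{theorem}\label{th:5.3}
Let $H$ be a semisimple and cosemisimple Hopf algebra of odd dimension over a field $k$. Then every
$H$-Galois object has a self-dual normal basis.
\end{theorem}

\begin{proof}
Take a normal basis $\gamma$, and let $f=w_\gamma^{-1}$. By Lemma~\ref{le:5.1} and Corollary~\ref{co:4.2},
$1\ot f$ is a norm in $\End(A)\ot K$. In particular $\sigma(f)=f$. By Lemma~\ref{le:3.1}, we have to show
that $f$ is a norm in $K$. If ${\rm char}\,k\neq 2$, this follows from Lemma~\ref{le:2.3}, since $A$ has odd
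dimension.

If ${\rm char}\,k=2$, we look at the factors of the semisimple algebra $K$. In the factor of the trivial
comodule, $f$ has component $\gamma(1)^{-2}$, with $\gamma(1)\in k^\times$, and this is a norm. On two
factors that are exchanged by $\sigma$, every symmetric unit is a norm. The remaining factors are covered
by Lemmas~\ref{le:5.2} and \ref{le:2.3}.
\end{proof}

\begin{corollary}\label{co:5.4}
Let $H$ be as in Theorem~\ref{th:5.3}. Then we have the following properties.\\
1) Twisting by a Galois object does not change the isometry class of a colinear bilinear form.
In particular, the trace form of every Galois object is isometric to that of $H$.\\
2) Every invertible normalized $2$-cocycle on $H$ is cohomologous over $k$ to a cocycle $\omega$ with
$\omega(h_{(1)},S(h_{(2)}))=\varepsilon(h)$.\\
3) If the comodule categories of $H$ and a Hopf algebra $H'$ are $k$-linearly monoidally equivalent, then there is a
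coalgebra isomorphism $H\to H'$ that commutes with the antipodes.
\end{corollary}

\begin{proof}
1) follows from Proposition~\ref{pr:3.2}. For the trace form, observe that ${\rm tr}=n^{-1}T$ if
$\lambda(1)=1$, since both maps are colinear and send $1$ to $1$.\\
2) The cocycles in a cohomology class are the maps
$$\omega(h,l)=\gamma(h_{(1)})\gamma(l_{(1)})\og(h_{(2)}l_{(2)}),$$
where $\gamma$ runs through the normal bases of the associated Galois object with $\gamma(1)=1$. We have
$\omega(h_{(1)},S(h_{(2)}))=w_\gamma(h)$. A self-dual normal basis satisfies $\gamma(1)=\pm 1$, and we may
replace it by $-\gamma$.\\
3) By \cite{Sb1}, $H'$ is isomorphic to a cocycle deformation $H^\omega$, and we can choose $\omega$ as in 2).
The underlying coalgebra of $H^\omega$ is $H$, and its antipode is $w_\gamma*S*w_\gamma^{-1}=S$, see \cite{Doi}.
\end{proof}

\begin{remark}\label{re:5.5}\rm
1) The parity assumption cannot be dropped. If ${\rm char}\,k\neq 2$ and $H=kC_2$, then the Galois object
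$k[x]/(x^2-a)$ has a self-dual normal basis only if $a$ is a square.\\
2) Let $A$ be a commutative Galois object of odd dimension, and ${\rm char}\,k\neq 2$. No semisimplicity is needed
in this case. Indeed, $H$ is commutative, so $S^2=\id$, the form $t(xy)$ of Lemma~\ref{le:2.1} is
symmetric, and $\Theta$ is the unit of $E$. Then (\ref{eq:3.2}) and Lemma~\ref{le:2.3} give a self-dual normal
basis. This contains the theorem of \cite{BL}.
\end{remark}

\section{Arbitrary Hopf algebras of odd dimension}\label{se:6}
If $S^2\neq\id$, the trace form may be degenerate, and we need another bimodule. We first observe that a
normal basis with $\sigma(w_\gamma)=w_\gamma$ transports the square of the antipode to an algebra automorphism.

\begin{lemma}\label{le:6.1}
Let $\gamma$ be a normal basis with $\sigma(w_\gamma)=w_\gamma$. Then $\theta=\gamma\circ S^{-2}\circ\gamma^{-1}$ is an
algebra automorphism of $A$, we have $\rho\circ\theta=(\theta\ot S^{-2})\circ\rho$, and
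\begin{equation}\label{eq:6.1}
S(h)\two\ot\theta(S(h)\one)=h\one\ot h\two.
\end{equation}
\end{lemma}

\begin{proof}
The formula for $\rho\circ\theta$ is clear. Let $f=w_\gamma^{-1}$. From $\og=(\gamma\circ S)*f$ and
$f\circ S=f$, we obtain $\og(S(h))=f(h_{(1)})\gamma(S^2(h_{(2)}))$. Hence
$$\gamma(S(h_{(1)}))\ot\theta\bigl(\og(S(h_{(2)}))\bigr)=\gamma(S(h_{(1)}))f(h_{(2)})\ot\gamma(h_{(3)})
=\og(h_{(1)})\ot\gamma(h_{(2)}),$$
which is (\ref{eq:6.1}). We apply (\ref{eq:6.1}) to $h$, $h'$ and $hh'$, and use (\ref{eq:2.2}). Writing
$l=S(h)$ and $l'=S(h')$, we find, for all $l,l'\in H$,
$${l'}\two l\two\ot\theta(l\one {l'}\one)={l'}\two l\two\ot\theta(l\one)\theta({l'}\one).$$
Take $l=S^{-1}(a_{[1]})$ and $l'=S^{-1}(b_{[1]})$, and multiply the first tensor factor on the right by
$a_{[0]}b_{[0]}$. Two applications of (\ref{eq:2.3}) give $\theta(ab)=\theta(a)\theta(b)$.
\end{proof}

\begin{proposition}\label{pr:6.2}
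Let $n$ be odd, and let $\gamma$ and $\theta$ be as in Lemma~\ref{le:6.1}. There exist an $n$-dimensional
$A$-bimodule $M$ with a nondegenerate balanced form, and $\alpha\in\End(M)$, such that\\
1) $J(\Theta)=\Theta$;\\
2) $\langle x,y\rangle=\langle y,\alpha(x)\rangle$, for all $x,y\in M$;\\
3) $\alpha$ is similar to a nonzero scalar multiple of $S^{-2}$.
\end{proposition}

\begin{proof}
Take $t$ and $\nu$ as in Lemma~\ref{le:2.1}. The automorphism $\psi=\theta\nu$ satisfies
$\rho\circ\psi=(\psi\ot S^{-4})\circ\rho$. Since $S^{4n}=\id$, $\psi^n$ is colinear, and therefore
$\psi^{n^2}=\id$. Put
$$\kappa=\theta^{-1}\psi^{(n^2+1)/2}.$$
Then $(\theta\kappa)^2=\theta\nu$, that is,
\begin{equation}\label{eq:6.2}
\nu\kappa^{-1}=\kappa\theta.
\end{equation}
Let $M=A$, with actions and bilinear form given by
$$a\cdot x\cdot b=ax\kappa(b),\qquad \langle x,y\rangle=t(\kappa^{-1}(x)y).$$
This form is nondegenerate and balanced. By (\ref{eq:6.2}),
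$$\langle a\cdot x,y\rangle=t\bigl(\kappa^{-1}(x)\,y\,\nu\kappa^{-1}(a)\bigr)=\langle x,y\cdot\theta(a)\rangle.$$
So $\ell_a^\dagger=r_{\theta(a)}$ and $r_a^\dagger=\ell_a$. It follows that
$$J(\Theta)(h)(x)=S(h)\two\cdot x\cdot\theta(S(h)\one),$$
and this equals $\Theta(h)(x)$, by (\ref{eq:6.1}).

We have $\rho\circ\kappa=(\kappa\ot S^{2j})\circ\rho$ for some integer $j$. Hence $t\circ\kappa^{-1}$ is colinear,
and $t\circ\kappa^{-1}=ct$, with $c\in k^\times$. Using (\ref{eq:6.2}) again, we compute
$$\langle y,\theta(x)\rangle=c\,t\bigl(y\,\kappa\theta(x)\bigr)=c\,t\bigl(y\,\nu\kappa^{-1}(x)\bigr)=c\,\langle x,y\rangle,$$
and we can take $\alpha=c^{-1}\theta$.
\end{proof}

\begin{theorem}\label{th:6.3}
Let $H$ be a Hopf algebra of odd dimension $n$ over a field $k$. Assume that $2n\neq 0$ in $k$, and that the
eigenvalues of $S^2$ lie in $k$. For an $H$-Galois object $A$, the following assertions are equivalent:\\
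1) $A$ has a self-dual normal basis;\\
2) $A\ot\overline{k}$ has a self-dual normal basis;\\
3) $A$ has a normal basis $\gamma$ with $w_\gamma\circ S=w_\gamma$.
\end{theorem}

\begin{proof}
Let $K_0$ be the subalgebra of $K$ fixed by $\sigma^2$. Then $\sigma$ restricts to an involution of $K_0$.\\
$\underline{1)\Rightarrow 2)}$ is clear.\\
$\underline{2)\Rightarrow 3)}$. Take any normal basis $\gamma$, and write $w=w_\gamma$. By Lemma~\ref{le:3.1},
we need a unit in the left $K_0$-module
$$P=\{v\in K~|~\sigma^2(v)*\sigma(w)=v*w\},$$
for then $w_{v*\gamma}=v*w*\sigma(v)$ is fixed by $\sigma$. By assumption, $w=u*\sigma(u)$ for a unit $u$ of
$K\ot\overline{k}$. Over $\overline{k}$, the equation defining $P$ therefore reads $\sigma^2(v*u)=v*u$. So
$P\ot\overline{k}$ is free of rank one over $K_0\ot\overline{k}$, with generator $u^{-1}$. By the
Noether-Deuring Theorem, $P$ is free of rank one over $K_0$. A generator of $P$ differs from $u^{-1}$ by a unit,
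so it is a unit.\\
$\underline{3)\Rightarrow 1)}$. Let $f=w_\gamma^{-1}\in K_0$, and take $M$ and $\alpha$ as in
Proposition~\ref{pr:6.2}. By Corollary~\ref{co:4.2}, $f=J(X)*X$ for a unit $X$ of $E$. Applying $J$, we find
$f=J(X)*J^2(X)$, so $J^2(X)=X$. Thus $f$ is a norm in the subalgebra $E_0$ of $E$ fixed by $J^2$, on which $J$ is
an involution.

The order of $S^2$ divides $2n$, so $S^2$ and $\alpha$ are diagonalizable over $k$. Let $M_\zeta$ be the
eigenspace of $\alpha$ for the eigenvalue $\zeta$. From $\langle x,y\rangle=\langle\alpha(x),\alpha(y)\rangle$, we see
that $\langle M_\zeta,M_\eta\rangle=0$ unless $\zeta\eta=1$. The form is nondegenerate and symmetric on $M_1$.
It is nondegenerate and alternating on $M_{-1}$, so $M_{-1}$ is the direct sum of two totally isotropic subspaces.
For $\zeta\neq\pm 1$, it puts the totally isotropic subspaces $M_\zeta$ and $M_{\zeta^{-1}}$ in duality. We thus
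obtain a decomposition
$$M=M_1\oplus M_+\oplus M_-,$$
where $M_+$ and $M_-$ are totally isotropic, have the same dimension, and are orthogonal to $M_1$ on both
sides. In particular, $\dim M_1$ is odd.

The corresponding projections $e_0$, $e_+$ and $e_-$ satisfy $e_0^\dagger=e_0$ and $e_\pm^\dagger=e_\mp$. Viewed in
$\End(M)\ot 1$, they lie in $E_0$ and commute with $f$. By Lemma~\ref{le:2.4}, $e_0\ot f$ is a norm in $e_0E_0e_0$.
Since the form is symmetric on $M_1$, we have
$$e_0E_0e_0=\End(M_1)\ot K_0.$$
Lemma~\ref{le:2.3} now shows that $f$ is a norm in $K_0$, and $A$ has a self-dual normal basis, by
Lemma~\ref{le:3.1}.
\end{proof}

\end{document}
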